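\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd,manfnt,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\gcdcol}{\mathsf{gcd}}
\newcommand{\defini}{\textbf}

\title{On the local limit of the \textsc{gcd} profile:\\ a proof by moving the observer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martineau proved that the \textsc{gcd} labelling of $\Z^d$, observed from a uniform point of a large convex set, converges to an explicit random labelling. We give a short and self-contained proof of this theorem, by an explicit coupling. The same coupling yields a rate of convergence and handles the coprime colouring.
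\end{abstract}

An observer stands at a random point of $\Z^d$ and reads the \textsc{gcd} of each nearby point. By a theorem of Martineau \cite{martineau}, what the observer reads is close in distribution to a certain labelling built from random cosets. We prove this by sampling that labelling \emph{first}, and then asking the observer to walk a bounded number of steps, to a point from which all small divisors are seen exactly where the sample puts them. The walk hardly changes the distribution of the observer, and large divisors are rare.

\section{Introduction}

Throughout, $\N=\{0,1,2,\dots\}$ and $\llbracket a,b\rrbracket=[a,b]\cap\Z$. The letter $p$ is reserved for primes. For $x\in\Z^d$, we write $\gcd(x)$ for the greatest common divisor of the coordinates of $x$, with $\gcd(0)=0$. Unless otherwise stated, $d\geq2$.

It is classical that the \textsc{gcd} of a uniform point of a large cube $\llbracket 1,r\rrbracket^d$ takes the value $n\geq1$ with probability close to $n^{-d}/\zeta(d)$. The question studied in \cite{martineau} concerns all the neighbours of this point at once.
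\begin{equation}
\label{eq:Q}
\parbox{10.5cm}{\em If $Y$ is uniform in a large region of $\Z^d$, what is the joint distribution of the numbers $\gcd(Y+x)$, for $x\in\Z^d$?}
\tag{Q}
\end{equation}

Give $\Omega=\N^{\Z^d}$ the product of the discrete topologies. When $Y$ is uniform in a finite nonempty set $S\subset\Z^d$, let $\mu_{S,\gcdcol}$ be the distribution of the labelling $\gcd(Y+\cdot)\in\Omega$. Convergence of probability measures on $\Omega$ means weak convergence. It is enough to check it on \defini{cylindrical events}, those that depend on finitely many labels: every open set is the union of an increasing sequence of such events, so the portmanteau theorem applies.

\begin{thm}[{\cite[Theorem~1.1]{martineau}}]
\label{thm:gcd}
Fix $d\geq2$ and a bounded convex set $F\subset\R^d$ whose interior is not empty. Write $F_r:=rF\cap\Z^d$ for real $r>0$.

As $r\to\infty$, the measure $\mu_{F_r,\gcdcol}$ converges to the probability measure $\mu_{\infty,\gcdcol}$ of Section~\ref{subsec:limit}, which depends on $d$ alone.
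\end{thm}

\begin{rem}
For the coprime colouring, which records only whether each label is 1, convergence along balls was conjectured by Vardi \cite{vardi} and proved by Pleasants and Huck \cite{pleasantshuck}; see \cite{llm} for a recent account. For cubes $\llbracket1,r\rrbracket^d$, Theorem~\ref{thm:gcd} is also covered by later work of Kabluchko and Marynych on values of polynomials \cite[Theorem~3.1 and Remark~3.2]{km}. Both \cite{martineau} and \cite{km} work with profinite integers, as did Kubota and Sugita \cite{kubotasugita} for the density of coprime pairs.
\end{rem}

Section~\ref{sec:main} proves Theorem~\ref{thm:gcd} and compares the argument with earlier ones. Beyond unique factorisation, the only arithmetic it uses is the Chinese Remainder Theorem. Section~\ref{sec:further} contains two by-products, on which the proof does not depend.

\section{Answer to (\ref{eq:Q})}
\label{sec:main}

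We recall the limit in Section~\ref{subsec:limit}, prove convergence in Section~\ref{subsec:move}, and comment on the proof in Section~\ref{subsec:rem}.

\subsection{The limiting labelling}
\label{subsec:limit}

The construction of \cite{martineau} is as follows. Independently for each $p$, choose a chain $\Z^d=\W_0^p\supset\W_1^p\supset\cdots$, where, given the previous terms, $\W_k^p$ is uniform among the cosets of $p^k\Z^d$ contained in $\W_{k-1}^p$. Set
\[
V_p(x):=\sup\{k:x\in\W_k^p\}\qquad\text{and}\qquad G(x):=\prod_p p^{V_p(x)}.
\]
Then $\mu_{\infty,\gcdcol}$ is the distribution of $G$.

For a positive integer $n=\prod_p p^{k_p}$, put $\C_n:=\bigcap_p\W^p_{k_p}$. By the Chinese Remainder Theorem, $\C_n$ is a uniform coset of $n\Z^d$. By construction, $\C_N\subset\C_n$ whenever $n\mid N$, and $G(x)=\sup\{n:x\in\C_n\}$. A union bound gives
\begin{equation}
\label{eq:tail}
\PP(G(x)>m)\leq t_m:=\sum_{n>m}n^{-d},
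\end{equation}
and $t_m\to0$ because $d\geq2$. In particular, all labels of $G$ are finite outside a null event, which we discard. Thus $G\in\Omega$, and $n\mid G(x)$ if and only if $x\in\C_n$.

\subsection{Moving the observer}
\label{subsec:move}

Given random points $Y_r$ of $\Z^d$, we measure the effect of a shift by $v\in\Z^d$ through the total variation distance
\[
\delta_r(v):=\sup_{S\subset\Z^d}|\PP(Y_r+v\in S)-\PP(Y_r\in S)|.
\]
Only two properties of the observer will matter: almost invariance under shifts and tightness of its \textsc{gcd}.

\begin{prop}
\label{prop:gcd}
Let $d\geq2$, and let $(Y_r)$ be random points of $\Z^d$ such that
\begin{gather}
\lim_{r\to\infty}\delta_r(v)=0\quad\text{for every }v\in\Z^d,\label{eq:I}\tag{I}\\
\lim_{m\to\infty}\limsup_{r\to\infty}\PP(\gcd(Y_r)>m)=0.\label{eq:T}\tag{T}
\end{gather}

Then $\gcd(Y_r+\cdot)$ converges in distribution to $G$.
\end{prop}

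Theorem~\ref{thm:gcd} is the combination of this proposition with the next lemma.

\begin{lem}
\label{lem:convex}
Let $F$ be as in Theorem~\ref{thm:gcd}, and let $Y_r$ be uniform in $F_r$.

There is a constant $\kappa$ such that, for $r$ large enough and for all $v\in\Z^d$ and $m\geq1$,
\[
\delta_r(v)\leq\kappa\|v\|_1/r\qquad\text{and}\qquad\PP(\gcd(Y_r)>m)\leq\kappa t_m.
\]
\end{lem}

\begin{proof}
Pick $R\geq1$ with $F\subset[-R,R]^d$, and set $L:=Rr$. As $F$ contains a cube, there is $\kappa$ such that $|F_r|\geq(3L)^d/\kappa$ for all large $r\geq1$.

Let $e$ be a vector of the standard basis, or its opposite. At most $(3L)^{d-1}$ lines of direction $e$ meet $F_r$, and by convexity each contains just one point of $(F_r+e)\setminus F_r$. Hence $\delta_r(e)=|(F_r+e)\setminus F_r|/|F_r|\leq\kappa/r$. The triangle inequality gives the first bound.

If $\gcd(Y_r)=n\geq1$, then $n\leq L$ and $Y_r$ lies in $n\Z^d\cap[-L,L]^d$, which has at most $(2L/n+1)^d\leq(3L/n)^d$ points. So $\PP(\gcd(Y_r)=n)\leq\kappa n^{-d}$. Summing over $n>m$ gives the second bound.
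\end{proof}

\noindent\textdbend\ Condition (\ref{eq:I}) does not make every bounded move harmless: rounding $Y_r$ to a point of $2\Z^d$ changes its distribution drastically. The move below is harmless because it is \emph{independent} of $Y_r$.

\begin{proof}[Proof of Proposition~\ref{prop:gcd}]
Let $A\subset\Omega$ depend only on the labels in a finite set $K$, which we may assume to contain $0$. Fix $m\geq3$, and set $N:=m!$ and $B:=\llbracket0,N-1\rrbracket^d$. Take $Y_r$ independent of the cosets $(\C_n)$. Let $U_r$ be the unique element of $B$ such that
\[
Z_r:=Y_r+U_r\in-\C_N.
\]

\emph{The move hardly changes the distribution of the observer.} Since $\C_N$ is a uniform coset, $U_r$ is uniform in $B$ conditionally on any value of $Y_r$. It is therefore independent of $Y_r$. Conditioning on $U_r$, we get, for $x\in K$ and $S\subset\Z^d$,
\begin{equation}
\label{eq:move}
|\PP(Z_r+x\in S)-\PP(Y_r\in S)|\leq\varepsilon_{r,m}:=\max_{v\in B+K}\delta_r(v).
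\end{equation}

\emph{After the move, small labels agree.} If $n\mid N$, then $-Z_r\in\C_N\subset\C_n$, so that $\C_n=-Z_r+n\Z^d$. For such $n$ and every $x$, we thus have
\begin{equation}
\label{eq:agree}
n\mid\gcd(Z_r+x)\iff x\in\C_n.
\end{equation}
In other words, the integers $\gcd(Z_r+x)$ and $G(x)$ have the same greatest common divisor with $N$. The map $a\mapsto\gcd(a,N)$ is injective on $\llbracket0,m\rrbracket$, as it fixes $1,\dots,m$ and sends $0$ to $N>m$. So these two integers are equal unless one of them exceeds $m$.

Now replace $Y_r$ by $Z_r$, at a cost of at most $\varepsilon_{r,m}$, and take a union bound over $x\in K$. By (\ref{eq:tail}) and (\ref{eq:move}),
\begin{multline}
\label{eq:main}
|\PP(\gcd(Y_r+\cdot)\in A)-\PP(G\in A)|\\
\leq\varepsilon_{r,m}+|K|\big(t_m+\PP(\gcd(Y_r)>m)+\varepsilon_{r,m}\big).
\end{multline}
Let $r\to\infty$ and then $m\to\infty$. The result follows from (\ref{eq:I}) and (\ref{eq:T}).
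\end{proof}

This completes the proof of Theorem~\ref{thm:gcd}.

\subsection{Remarks}
\label{subsec:rem}

For uniform points of finite sets, (\ref{eq:I}) is the F\o lner condition, and Proposition~\ref{prop:gcd} becomes Proposition~2.7 of \cite{martineau}. The choice of these two hypotheses is thus Martineau's. His proof establishes equidistribution modulo every integer, deduces convergence of a profinite labelling, and then that of a labelling by supernatural numbers. It returns to $\Omega$ by extracting a subsequential limit and identifying it through a lemma on injective pushforwards. The definition of $Z_r$ replaces all these steps.

In \cite{martineau}, tightness comes from the limit law of $\gcd(Y_r)$, which is quoted from the literature. Here that law is a consequence of the proof: for $n=\prod_pp^{k_p}$, one has $\PP(G(0)=n)=\prod_pp^{-dk_p}(1-p^{-d})=n^{-d}/\zeta(d)$.

Treating small divisors by congruences and large ones by a union bound is a standard sieve principle; see Poonen and Stoll \cite{poonenstoll}. In its probabilistic form, used in \cite{km} and, for a single label, by Kabluchko, Marynych and Raschel \cite{kmr}, one proves equidistribution, passes to the limit in a truncated object, and removes the truncation. We keep the union bound, but need neither an equidistribution lemma nor an intermediate limit, because (\ref{eq:agree}) is exact for every $r$. The two counts in Lemma~\ref{lem:convex} are standard as well; counting along lines appears for instance in \cite[Proposition~4.1]{kmr}.

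Comparing a random integer with an independent model goes back at least to Kubilius \cite{kubilius}. Couplings for this purpose were built by Arratia \cite{arratia} and, for \textsc{gcd}'s, by Mehrdad and Zhu \cite{mehrdadzhu}. An independent uniform element of a box already occurs in the proof of Lemma~2.5 of \cite{martineau}, where it serves to prove equidistribution. What we add is to read this element off the limiting labelling itself.

\section{Further consequences of the coupling}
\label{sec:further}

\subsection{Growing windows}

As (\ref{eq:main}) holds for each $r$, the window $K$ may depend on $r$. We make no attempt to optimise the resulting rate.

\begin{coro}
Let $d$ and $F$ be as in Theorem~\ref{thm:gcd}. There is a constant $c$ such that, for $r$ large enough, the following holds.

If $0\in K\subset[-\sqrt r,\sqrt r]^d\cap\Z^d$ and $A$ depends only on the labels in $K$, then
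\[
|\mu_{F_r,\gcdcol}(A)-\mu_{\infty,\gcdcol}(A)|\leq c\,|K|\left(\frac{\log\log r}{\log r}\right)^{d-1}.
\]
\end{coro}

\begin{proof}
Take $m=\lfloor\log r/(2\log\log r)\rfloor$ in (\ref{eq:main}), so that $N\leq m^m\leq\sqrt r$. Lemma~\ref{lem:convex} gives $\varepsilon_{r,m}\leq2d\kappa/\sqrt r$ and $\PP(\gcd(Y_r)>m)\leq\kappa t_m$. Finally, $t_m\leq m^{1-d}$.
\end{proof}

\subsection{The coprime colouring without tightness}

Proposition~2.3 of \cite{martineau} treats the coprime colouring under a hypothesis weaker than (\ref{eq:T}), by a separate argument of stochastic domination. Our coupling covers this case too. Here we allow $d=1$, in which case $G$ takes infinite values and $1/\zeta(1)=0$.

\begin{prop}
Let $d\geq1$, and let $(Y_r)$ be random points of $\Z^d$ that satisfy (\ref{eq:I}) and $\PP(\gcd(Y_r)=1)\to1/\zeta(d)$.

Then the colouring $x\mapsto\mathbf 1_{\gcd(Y_r+x)=1}$ converges in distribution to the colouring $x\mapsto\mathbf 1_{G(x)=1}$.
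\end{prop}

\begin{proof}
Take $K$, $m$ and $Z_r$ as before; (\ref{eq:move}) and (\ref{eq:agree}) did not use $d\geq2$. Let $x\in K$. By (\ref{eq:agree}), the events $\{G(x)=1\}$ and $\{\gcd(Z_r+x)=1\}$ are both contained in $\{\forall p\leq m,\ x\notin\C_p\}$, which has probability $q_m:=\prod_{p\leq m}(1-p^{-d})$. The first has probability $1/\zeta(d)$, and by (\ref{eq:move}) the probability of the second tends to $1/\zeta(d)$. Their symmetric difference therefore has probability at most $2(q_m-1/\zeta(d))+o(1)$ as $r\to\infty$. Sum over $x\in K$, use (\ref{eq:move}) to pass from $Z_r$ to $Y_r$, and let $r\to\infty$ and then $m\to\infty$.
\end{proof}

\end{document}
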